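# A note on the optimality of tamed Euler approximations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tamed Euler scheme is shown to be nearly optimal for each individual stochastic differential equation which has smooth coefficients of polynomial growth, has finite moments and satisfies Hörmander's condition. Neither monotonicity nor coercivity is assumed. If the noise is additive, or if its commutators generate all directions, the $\mathcal L^p$ error with $n$ steps is at most three times the least error of any adaptive method using $n^{1-\varepsilon}$ values of the Wiener process, plus a term of almost the classical order. For general noise the same holds with $n^{1/2-\varepsilon}$ values. In particular, the scheme has a positive order of convergence as soon as any such method has one.

## 1 Introduction

The moments of explicit Euler approximations may diverge when the coefficients of a stochastic differential equation (SDE) grow superlinearly [10]. Hutzenthaler, Jentzen and Kloeden [11] removed this defect by taming the drift. Sabanis [21] then proved two results for a variant of their scheme. It converges in $\mathcal L^p$ under coercivity and a *local* one-sided Lipschitz condition. It converges with order one half when that condition is *global* and the drift is polynomially Lipschitz. Superlinear diffusion coefficients were added in [22].

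The gap between these two results has been studied from both sides. Hutzenthaler and Jentzen replaced coercivity by Lyapunov conditions [8], and obtained rates without global monotonicity from exponential integrability [9]. Recent rates under monotonicity or Lyapunov-type hypotheses can be found in [4, 13]. On the other hand, Hairer, Hutzenthaler and Jentzen [5] found a smooth SDE for which the Euler scheme has no positive order. There are even smooth SDEs for which no method based on finitely many values of the Wiener process has one [12, 23], and this can happen when the derivatives of the coefficients grow only linearly [17].

A basic question remains. For a given equation which satisfies none of the known stability conditions, can another method do substantially better than the tamed Euler scheme? For Lipschitz or monotone coefficients, optimality is established by computing the error of a scheme and the minimal error separately, see Clark and Cameron [3], Müller-Gronbach [16] and Hatzesberger [7]. Without monotonicity, neither quantity is known in general.

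In this article the two errors are compared directly, without computing either. Theorem 2.2 shows that, for hypoelliptic equations, the tamed Euler scheme nearly attains the minimal error, however slowly that error decays. Hence every rate proved for any method passes to the tamed Euler scheme, and every example of slow convergence of this scheme gives a lower bound for all adaptive methods. Moment bounds and strong convergence follow without a Lyapunov function. Two examples show that the class contains equations with no polynomial rate, and that hypoellipticity cannot be omitted.

The proof makes no attempt to control the growth of errors. It shows that, given everything a competing method has observed, the scheme is almost distributed as the exact solution. That such a conditional copy has at most twice the minimal error is the principle behind the coupling of noise of Müller-Gronbach and Yaroslavtseva [18]. Laws are compared by localised Malliavin integration by parts, in the spirit of Bally and Talay [1] and Bally and Caramellino [2]. The required non-degeneracy comes from a pathwise form of Norris' lemma [19], see also Hairer and Pillai [6], adapted here to the Brownian bridges which the competing method has not seen.

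Throughout, $|\cdot|$ is the Euclidean or Hilbert–Schmidt norm, $\|\cdot\|_p$ is the norm of $\mathcal L^p$ and $\|\cdot\|_\infty$ is the supremum over time. The integer part of $x$ is $\lfloor x\rfloor$, and $[U,V]=\nabla V\,U-\nabla U\,V$ is the Lie bracket.

## 2 Main Result

Let $W$ be an $m$-dimensional Wiener process and consider, in $\mathbb R^d$,
$$dX(t)=b(X(t))\,dt+\sigma(X(t))\,dW(t),\qquad t\in[0,1],\tag{2.1}$$
where $X(0)$ is independent of $W$. With $\kappa_n(t)=\lfloor nt\rfloor/n$ and $X_n(0)=X(0)$, the tamed Euler scheme is
$$dX_n(t)=b_n(X_n(\kappa_n(t)))\,dt+\sigma_n(X_n(\kappa_n(t)))\,dW(t),\tag{2.2}$$
$$b_n=\frac{b}{(1+n^{-1}|b|^2)^{1/2}},\qquad \sigma_n=\frac{\sigma}{(1+n^{-1}|\sigma|^2)^{1/2}}.$$
This is a smooth form of the taming in [21]. It retains the bound $|b_n|\le\min(n^{1/2},|b|)$, and its bias is of order $n^{-1}$.

Let $\sigma_1,\dots,\sigma_m$ be the columns of $\sigma$ and let $\sigma_0=b-\frac12\sum_{j\ge1}\nabla\sigma_j\,\sigma_j$. Given a finite family $\mathcal V_0$ of vector fields, put
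$$\mathcal V_{r+1}=\mathcal V_r\cup\{[\sigma_j,V]:0\le j\le m,\ V\in\mathcal V_r\}.$$
The family $\mathcal V_0$ is called *generating* if, for some $r,l$ and $c>0$,
$$\sum_{V\in\mathcal V_r}|\xi\cdot V(x)|^2\ge c(1+|x|)^{-l}|\xi|^2\qquad\text{for all }x,\xi\in\mathbb R^d.$$
The assumptions are as follows. The last one is optional.

**A-1.** The coefficients are smooth. They and each of their derivatives grow at most polynomially.

**A-2.** The solution does not explode, and $\mathbb E\|X\|_\infty^q<\infty$ for every $q$.

**A-3.** The family $\{\sigma_1,\dots,\sigma_m\}$ is generating.

**A-4.** The family $\{[\sigma_j,\sigma_k]:1\le j,k\le m\}$ is generating.

**Remark 2.1.** The coercivity and initial moment conditions of [21] imply **A-2**. Assumption **A-3** is a quantitative Hörmander condition, and holds for every uniformly elliptic equation. If $X(0)$ has all moments, **A-1**–**A-3** hold, for example, for the kinetic Langevin equation with any polynomial potential bounded below. They also hold for the Lorenz system with independent additive noises in its first two coordinates.

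A *method with at most $k$ evaluations* starts from a random element which is independent of $W$ and may include $X(0)$. It reads $W$ at no more than $k$ successive times, each a Borel function of this element and of the values already read. It returns a Borel function $A$ of these data. The method may depend on $b$ and $\sigma$ in any way. The minimal errors are
$$e_p(k)=\inf_A\|X(1)-A\|_p,\qquad e_p^*(k)=\inf_A\big\|\,\|X-A\|_\infty\big\|_p,$$
where $A$ takes values in $\mathbb R^d$ and in $C([0,1];\mathbb R^d)$ respectively. Finally, put
$$(\gamma,\rho)=\begin{cases}(1,1)&\text{if }\sigma\text{ is constant},\\ (1/2,1)&\text{if \textbf{A-4} holds},\\ (1/2,1/2)&\text{otherwise.}\end{cases}$$

**Theorem 2.2.** *Suppose **A-1**–**A-3** hold. For every $p\ge1$ and $\varepsilon\in(0,1/4)$, and all sufficiently large $n$,*
$$\|X(1)-X_n(1)\|_p\le 3\,e_p(n^{\rho-\varepsilon})+n^{-\gamma+\varepsilon},$$
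$$\big\|\,\|X-X_n\|_\infty\big\|_p\le 3\,e_p^*(n^{\rho-\varepsilon})+n^{-\gamma+\varepsilon}.$$

The *order* of a sequence $(a_n)$ is $\liminf_n\log(1/a_n)/\log n$.

**Corollary 2.3.** *Suppose **A-1**–**A-3** hold and $p\ge1$. Then $\sup_n\mathbb E\|X_n\|_\infty^p<\infty$ and $\mathbb E\|X-X_n\|_\infty^p\to0$. If $\alpha_E$ and $\alpha_*$ are the orders of $\|X(1)-X_n(1)\|_p$ and $e_p(n)$, then*
$$\min(\rho\alpha_*,\gamma)\le\alpha_E\le\alpha_*.$$
*In particular, $\alpha_E>0$ if and only if $\alpha_*>0$. This equivalence persists if only the expected number of evaluations is restricted.*

Thus, when $\rho=1$, the two orders coincide unless the scheme already has the classical order $\gamma$. The next result turns instability of the equation into a lower bound for all methods.

**Corollary 2.4.** *Suppose **A-1**–**A-3** hold, and that the solution $X'$ started from $X(0)+v$ satisfies **A-2** uniformly in $|v|\le1$. For $p,\varepsilon$ as in Theorem 2.2, all large $n$ and all $|v|\le1/n$,*
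$$\big\|\,\|X-X'\|_\infty\big\|_p\le 3\,e_p^*(n^{\rho-\varepsilon})+n^{-\gamma+\varepsilon}.$$

## 3 Local bounds

From now on $n$ is large. All bounds are uniform in auxiliary parameters such as starting points, time intervals and the competing method.

A quantity is *negligible* if it is $O(n^{-K})$ for every $K$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. Two further notations are used.

- $Z\prec a_n$ means that $\|Z\|_q\le C_{q,\delta}\,n^\delta a_n$ for all $q<\infty$ and $\delta>0$. This relation is preserved by products, and by maxima of polynomially many terms.
- $Z\lesssim Z'$ means that, for every $\delta>0$, one has $Z\le n^\delta Z'$ w.o.p., simultaneously for all vectors $\xi$ and sets $H$ appearing in the inequality.

By Markov's inequality, $Z\prec a_n$ implies $|Z|\lesssim a_n$.

By **A-2** and a diagonal argument, one can choose $\epsilon_n\downarrow0$ so slowly that $R=n^{\epsilon_n}\ge\log n$ and $\|X\|_\infty\le R-1$ w.o.p. Put $N=\lfloor n^{\sqrt{\epsilon_n}}\rfloor$. Then $N=n^{o(1)}$, while $N/R^l\to\infty$ for every $l$. The points $s_i=\lfloor in/N\rfloor/n$ divide $[0,1]$ into $N$ *blocks*, with lengths between $1/(2N)$ and $2/N$.

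Fix a smooth, compactly supported $\psi$ equal to one on the unit ball. Replace each $\varphi\in\{b,\sigma,b_n,\sigma_n\}$ by
$$\varphi(0)+\psi(x/2R)\,(\varphi(x)-\varphi(0)).$$
These *modified* coefficients are used until the proof of Theorem 2.2. They agree with the original ones on $|x|\le2R$, and a constant $\sigma$ remains constant. By **A-1**, the derivatives up to any fixed order of the modified coefficients, and of $n(b_n-b)$ and $n(\sigma_n-\sigma)$, are bounded by a power of $R$.

Fix a block $[s,s']$. Let $X^x$ and $X_n^x$ be the solution and the scheme started from $x$ at time $s$, and write
$$\Phi(x)=X^x(s'),\qquad\Psi(x)=X_n^x(s'),\qquad J(t)=\nabla X^x(t).$$
Let $D$ denote the Malliavin derivative on the block.

**Lemma 3.1.** *The following hold.*

*(i) The variables $\Phi-x$, $\Psi-x$, $\nabla\Phi$, $\nabla^2\Phi$ and all their Malliavin derivatives are $\prec1$. So are $\|J\|_\infty$, $\|J^{-1}\|_\infty$ and $\|\nabla J\|_\infty$.*

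*(ii) One has $\|X_n^x-X^x\|_\infty\prec n^{-\gamma}$ and*
$$|\Psi-\Phi|+|D(\Psi-\Phi)|+|D^2(\Psi-\Phi)|\prec n^{-\gamma}.\tag{3.1}$$

*(iii) For given $x,y$, w.o.p., $\|X_n^x-x\|_\infty\le1$ and $\|X^x-X^y\|_\infty\le\frac65|x-y|$.*

*Proof.* Let $\Lambda$ be a power of $R$ which bounds the coefficients and as many of their derivatives as are needed. Measure time in units of $\Lambda^{-2}$. The coefficients and these derivatives are then bounded by one, the block has length at most one, and the step is $\Lambda^2/n$. Malliavin norms are unchanged.

For such coefficients the bounds in (i) are classical, with constants independent of the step [1, 15, 20]. It is also classical that the Euler scheme has uniform $\mathcal L^q$ error of order $1/2$, and of order $1$ if $\sigma$ is constant [14]. By Gronwall's lemma, the taming adds an error $O(n^{-1})$. This proves the first assertion of (ii).

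Meyer's inequalities [20, §1.5] and the Landau–Kolmogorov inequality for the Ornstein–Uhlenbeck generator give, for the Malliavin–Sobolev norms,
$$\|Z\|_{2,q}\le C_{k,q}\|Z\|_q^{1-1/k}\|Z\|_{2k,q}^{1/k}.$$
Apply this to $Z=\Psi-\Phi$ with $k$ arbitrarily large to obtain (3.1).

Finally, $X_n^x-x$ and $\log(|X^x-X^y|/|x-y|)$ have drift and quadratic variation at most $C\Lambda^2/N=o(\log^{-2}n)$ over the block. The exponential martingale inequality gives (iii). ∎

For $\xi\in\mathbb R^d$ and a fixed iterated bracket $V$ of $\sigma_0,\dots,\sigma_m$, define
$$U_V(t)=J(t)^{-1}V(X^x(t)),\qquad f_V(t)=\xi\cdot\nabla\Phi\,U_V(t),\qquad f=(f_{\sigma_1},\dots,f_{\sigma_m}).$$
Then
$$D_t(\xi\cdot\Phi)=f(t),\qquad f(s)=\xi^T\nabla\Phi\,\sigma(x),\qquad f(s')=\xi^T\sigma(\Phi).\tag{3.2}$$
Put also
$$f_V^{(1)}=\max_{j\ge1}|f_{[\sigma_j,V]}|,\qquad f_V^{(2)}=|f_{[\sigma_0,V]}|+\max_{j,k\ge1}|f_{[\sigma_k,[\sigma_j,V]]}|.$$

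Divide the block into $M$ equal *cells* of length $h$, where $4\le M\le n$. Let $1/M\le\eta\le1/4$, and let $H$ be any set of at most $\eta M$ cells. Let $\Pi$ be the orthogonal projection of $L^2([s,s'])$ onto the functions which vanish on the cells of $H$ and have mean zero on every other cell. Write $\langle f\rangle=\|\Pi f\|_{L^2}$, and let $\operatorname{osc}f$ be the oscillation of $f$ over the block.

**Lemma 3.2.** *For every fixed $V$,*
$$h^2\sum_{c\notin H}\sup_c\,(f_V^{(1)})^2\lesssim\langle f_V\rangle^2+h^2|\xi|^2,\tag{3.3}$$
$$\|f_V^{(1)}\|_\infty\lesssim(M/\eta)^{1/2}\langle f_V\rangle+\eta^{1/2}|\xi|,\tag{3.4}$$
$$\|f_V^{(1)}\|_\infty+\|f_V^{(2)}\|_\infty\lesssim\eta^{-1/2}M\langle f_V\rangle+\eta^{1/2}|\xi|,\tag{3.5}$$
$$\operatorname{osc}f_V\lesssim\eta^{-3/4}M\langle f_V\rangle+\eta^{1/4}|\xi|.\tag{3.6}$$

*Proof.* With $W^0(t)=t$, Itô's formula gives $dU_V=\sum_{j=0}^mU_{[\sigma_j,V]}\circ dW^j$. Write $W_{r,t}=W(t)-W(r)$. On an interval $[r,r+\tau]$ one obtains
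$$f_V(t)-f_V(r)=\sum_{j=0}^mf_{[\sigma_j,V]}(r)W^j_{r,t}+\sum_{j,k=1}^mf_{[\sigma_k,[\sigma_j,V]]}(r)\int_r^tW^k_{r,v}\circ dW^j(v)+\xi\cdot\mathcal R(t),\tag{3.7}$$
where $\|\mathcal R\|_\infty\prec\tau^{3/2}$. Moreover, for $\tau\ge n^{-2}$, each $f_V$ varies by $\lesssim\tau^{1/2}|\xi|$ on all intervals of length $\tau$.

The functions $1$, $t$, $W^j(t)$ and $\int_0^tW^k\circ dW^j$, with $j,k\ge1$, are almost surely linearly independent on $[0,1]$. Indeed, a linear combination has pathwise quadratic variation $\sum_j\int_0^1(a_j+\sum_ka_{kj}W^k)^2dt$, which vanishes only if all $a_j$ and $a_{kj}$ do. Hence, for some $c_0>0$, their Gram matrix is at least $c_0I$ with probability at least $1/2$.

Call an interval *regular* if the rescaled Wiener increments on it have this property. Divide every cell into $w=\lceil\log^2n\rceil$ equal parts. A given cell has no regular part with probability at most $2^{-w}$. So, w.o.p., every cell has one.

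Let $\omega_c$ be the root mean square over $c$ of $f_V$ minus its mean on $c$. The root mean square of the same function over any part of $c$ is at most $\sqrt w\,\omega_c$. If $r$ is the left end of a regular part, (3.7) therefore gives
$$h^{1/2}f_V^{(1)}(r)+hf_V^{(2)}(r)\lesssim\omega_c+h^{3/2}|\xi|.$$
By the modulus of continuity, simultaneously for all cells,
$$h^{1/2}\sup_cf_V^{(1)}\lesssim\omega_c+h|\xi|,\qquad h\sup_cf_V^{(2)}\lesssim\omega_c+h^{3/2}|\xi|.\tag{3.8}$$
Since $\langle f_V\rangle^2=h\sum_{c\notin H}\omega_c^2$ and $Mh\le1$, (3.3) follows.

Every point lies in a run of $2\lceil\eta M\rceil$ consecutive cells, of total length at most $4\eta$. At least $\eta M$ of these cells are outside $H$. One of them satisfies
$$\omega_c\le(\eta Mh)^{-1/2}\langle f_V\rangle\lesssim\eta^{-1/2}\langle f_V\rangle.$$
Now (3.8), the modulus of continuity and $h^{-1}\lesssim M$ give (3.4) and (3.5).

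Finally, divide the block into $L=\lceil\eta^{-1/2}\rceil$ equal intervals and apply (3.7) on each. This yields
$$\operatorname{osc}f_V\lesssim L^{1/2}\big(\|f_V^{(1)}\|_\infty+\|f_V^{(2)}\|_\infty\big)+L^{-1/2}|\xi|,$$
and (3.6) follows from (3.5). ∎

**Lemma 3.3.** *If $\mathcal V_0$ is either of the families in **A-3** and **A-4**, is generating, and $|x|\le R$, then*
$$|\xi|\lesssim\max_{V\in\mathcal V_0}\|f_V\|_\infty.$$

*Proof.* Let $\delta\in(0,1)$ and $|\xi|=1$. Use (3.5) with $H=\emptyset$, $M=\lfloor n^{\delta/2}\rfloor$ and $\eta=1/M$. For $0\le j\le m$ it gives
$$\|f_{[\sigma_j,V]}\|_\infty\lesssim n^{3\delta/4}\|f_V\|_\infty+n^{-\delta/4}.$$
Thus, w.o.p., $\|f_V\|_\infty\le n^{-\delta}$ implies $\|f_{[\sigma_j,V]}\|_\infty\le n^{-\delta/5}$.

If the maximum in the statement were at most $n^{-\delta}$, iteration would give $|f_V(s)|\le n^{-\delta5^{-r}}$ for all $V\in\mathcal V_r$. But $f_V(s)=(\nabla\Phi)^T\xi\cdot V(x)$, $|(\nabla\Phi)^{-1}|\prec1$ and $R=n^{o(1)}$. Hence the generating property gives $1\lesssim\max_{\mathcal V_r}|f_V(s)|$, a contradiction w.o.p. ∎

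**Lemma 3.4.** *One has $|\Pi^{\otimes2}D^2(\xi\cdot\Phi)|\lesssim\langle f\rangle+M^{-1}|\xi|$.*

*Proof.* Write $U_j=U_{\sigma_j}$ and $P_j(t)=\nabla_x(\nabla\Phi\,U_j(t))$. By the flow property, $D_t^j\Phi=\nabla\Phi\,U_j(t)$ is a function of $X^x(t)$ and of the noise after time $t$. For $r<t$ one has $D_r^kX^x(t)=J(t)U_k(r)$. The chain rule therefore gives
$$D_r^kD_t^j\Phi=P_j(t)U_k(r)\qquad(r<t).$$
By symmetry, this derivative equals $P_k(r)U_j(t)$ for $r>t$. The oscillations of $P_j$ and $U_j$ on cells are $\prec h^{1/2}$.

On a product of two distinct cells, $\Pi^{\otimes2}$ centres each of the two factors. The result is $\prec h$, so these products contribute $\lesssim h^2|\xi|^2$ in total to the squared norm.

On $c\times c$, up to an error $\prec h^{1/2}$, the derivative takes one constant value for $r<t$ and another for $r>t$. Since Lie brackets commute with pull-backs, the two values differ by
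$$P_jU_k-P_kU_j=\nabla\Phi\,[U_k,U_j]=\nabla\Phi\,U_{[\sigma_k,\sigma_j]},$$
evaluated at the left end of $c$. The projection removes constants. Hence the diagonal squares contribute
$$\lesssim h^2\sum_{c\notin H}\max_j\sup_c\,(f_{\sigma_j}^{(1)})^2+Mh^3|\xi|^2.$$
The claim follows from (3.3). ∎

## 4 Proof of Main Result

The first lemma compares two laws up to a factor close to one. This multiplicative form is what allows errors caused by rare events to be compared.

**Lemma 4.1.** *Suppose that, conditionally on a $\sigma$-algebra $\mathcal K$, an isonormal Gaussian process with Malliavin derivative $\mathbf D$ is given. Let $F$ and $G=F+Z$ be twice differentiable random vectors in $\mathbb R^d$, with $Z,\mathbf D^jZ,\mathbf D^jF\prec1$ for $j=1,2$. Suppose that, for some $\delta>0$, w.o.p. for all $\xi$,*
$$|\mathbf D(\xi\cdot F)|\ge|\xi|/n,$$
$$|\xi\cdot Z|+|\mathbf D(\xi\cdot Z)|+|\mathbf D^2(\xi\cdot Z)|+|\mathbf D^2(\xi\cdot F)|\le n^{-\delta}|\mathbf D(\xi\cdot F)|.$$
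*Then, uniformly over $\mathcal K\otimes\mathcal B(\mathbb R^d)$-measurable functions $g$ with values in $[0,1]$,*
$$\mathbb Eg(G)\le\exp(n^{-\delta/2})\,\mathbb Eg(F)+\text{negligible},$$
*and the same holds with $F$ and $G$ interchanged.*

*Proof.* For $\theta\in[0,1]$ let $F_\theta=F+\theta Z$, and regard $T=\mathbf DF_\theta$ as an operator into $\mathbb R^d$. Put $\Sigma=TT^*$ and $v=T^*\Sigma^{-1}Z$, so that $Tv=Z$. Let
$$\chi=\phi\big(\operatorname{tr}\Sigma^{-1}/(5dn^2)\big),$$
where $\phi$ is smooth and compactly supported, takes values in $[0,1]$ and equals one on $[0,1]$. Set $\chi=0$ where $\Sigma$ is singular.

On the event of the hypothesis, $|T^*\xi|\ge\frac12|\mathbf D(\xi\cdot F)|$. Hence $\chi=1$, $\mathbf D\chi=0$ and $\partial_\theta\chi=0$ there.

On the same event, $|v|+|\mathbf Dv|\le Cn^{-\delta}$. To see this, note that $v$ is unchanged when $T$ and $Z$ are multiplied on the left by a fixed invertible matrix. At a given sample point, take this matrix to be the value of $\Sigma^{-1/2}$. Then $TT^*=I$, while $Z$, $\mathbf DZ$ and $\mathbf DT$ are $O(n^{-\delta})$. The bound follows by the chain rule.

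On the whole space, $\chi v$, $\mathbf D(\chi v)$ and $\partial_\theta\chi$ are $\prec n^C$ for a fixed $C$. Since the exceptional event is negligible, all three are $\prec n^{-\delta}$. The Skorokhod integral satisfies $\|\operatorname{div}w\|_q\le C_q(\|w\|_q+\|\mathbf Dw\|_q)$ with a universal constant [20, §1.5]. Applied conditionally on $\mathcal K$, this gives
$$S:=\operatorname{div}(\chi v)+\partial_\theta\chi\prec n^{-\delta}.$$

Put $I(\theta)=\mathbb E[\chi g(F_\theta)]$. If $g$ is smooth with bounded gradient, then $\nabla g(F_\theta)\cdot Z\chi=\langle\mathbf Dg(F_\theta),\chi v\rangle$. Integration by parts yields
$$I'(\theta)=\mathbb E[g(F_\theta)S].$$
In integrated form, this identity extends to all bounded measurable $g$ by the monotone class theorem. W.o.p. one has $|S|\le n^{-\delta/2}\chi$, so $|I'|\le n^{-\delta/2}I+\text{negligible}$. Gronwall's lemma, applied in either direction, completes the proof. ∎

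Let $a=\varepsilon/21$, $\eta=n^{-4a}$ and $\vartheta=n^{-5a}$. Choose
$$M=\lfloor n^{1-16a}\rfloor,\quad\beta=0\qquad\text{if \textbf{A-4} holds},$$
$$M=\lfloor n^{\gamma-10a}\rfloor,\quad\beta=n^{-9a}/M\qquad\text{otherwise.}$$
In both cases $n^{\rho-\varepsilon}\le\eta M$ and $\beta\le2n^{-\gamma+a}$.

**Lemma 4.2.** *Let $|x|\le R$ and $Q=\vartheta\langle f\rangle+\beta|f(s')|$. Then*
$$n^{-\gamma+a}|\xi|\lesssim Q,\qquad\beta\operatorname{osc}f\lesssim n^{-a}Q,\qquad\vartheta^2\big(\langle f\rangle+M^{-1}|\xi|\big)\lesssim n^{-a}Q.$$

*Proof.* Suppose **A-4** holds. Lemma 3.3 and (3.4) give $|\xi|\lesssim n^{1/2-6a}\langle f\rangle+n^{-2a}|\xi|$. The last term can be absorbed, which proves the first bound. The second is trivial. The third follows from the first, because $\vartheta^2/M\le2n^{-1+6a}\le n^{-1/2}$.

In the other case, (3.6) gives
$$\beta\operatorname{osc}f\lesssim n^{-a}\big(\vartheta\langle f\rangle+\beta|\xi|\big).$$
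By Lemma 3.3, $\beta|\xi|\lesssim\beta|f(s')|+\beta\operatorname{osc}f$. Absorbing once more, one obtains $\beta|\xi|\lesssim Q$. All three bounds follow, since $\beta\ge n^{-\gamma+a}$ and $\vartheta^2/M=n^{-a}\beta$. ∎

The observed values of $W$ may determine some components of the solution exactly, as they do when $X=W$. For this reason both processes are slightly blurred before their laws are compared.

Let $\Phi_i$ and $\Psi_i$ be the maps of the block $[s_i,s_{i+1}]$. Let $\zeta_0,\dots,\zeta_{N-1}$ be standard normal vectors in $\mathbb R^m$, independent of each other and of everything else. Define
$$u_i=\beta\sum_{j<i}\zeta_j,\qquad Y_0=X(0),\qquad Y_{i+1}=\Psi_i(Y_i),\qquad\widehat Y_i=Y_i+\sigma(Y_i)u_i.$$
Define $\widehat X$ in the same way with $\Phi_i$ in place of $\Psi_i$. Since $N=n^{o(1)}$, one has $\max_i|u_i|\prec\beta$.

**Proposition 4.3.** *Let $A$ be the output of a method with at most $n^{\rho-\varepsilon}$ evaluations. Let $g(A,z_0,\dots,z_N)$ be a Borel function with values in $[0,1]$ which equals one whenever $\max_i|z_i|>R$. Then, uniformly in the method and in $g$,*
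$$\mathbb Eg(A,\widehat Y)\le(1+o(1))\,\mathbb Eg(A,\widehat X)+\text{negligible}.$$
*The same holds for any maps $\Psi_i$ which depend only on the Wiener increments of their blocks and satisfy (3.1).*

*Proof.* **Step 1: replacing one block at a time.** Put
$$\Gamma_i(z)=\Phi_i(z)+\beta\sigma(\Phi_i(z))\zeta_i.$$
Let $Z^{(i)}$ be the sequence which agrees with $\widehat Y$ up to index $i$ and is continued by $\Gamma_i,\Gamma_{i+1},\dots$ Then $Z^{(N)}=\widehat Y$, whereas $Z^{(0)}$ does not depend on the maps $\Psi_i$.

It suffices to show that $\mathbb Eg(A,Z^{(i)})$ and $\mathbb Eg(A,Z^{(i+1)})$ bound each other up to a factor $\exp(n^{-a/4})$ and a negligible term. Indeed, $Nn^{-a/4}\to0$, so $\widehat Y$ is then comparable with $Z^{(0)}$. So is $\widehat X$, which is the special case $\Psi_i=\Phi_i$.

Fix $i$ and drop it from the notation. Write $y=Y_i$, $u=u_i$ and $x=\widehat Y_i=y+\sigma(y)u$. The entries of $Z^{(i)}$ and $Z^{(i+1)}$ with index $i+1$ are
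$$F=\Phi(x)+\beta\sigma(\Phi(x))\zeta,\qquad G=\Psi(y)+\sigma(\Psi(y))(u+\beta\zeta).$$
Their earlier entries agree, and their later entries are obtained from $F$ and $G$ by the same maps.

If $|x|>R$, both values of $g$ equal one. We may therefore assume $|x|\le R$: off this event, set $y=u=0$ and replace the test function by zero. Since $(y,u)$ is independent of the increments on the block, the estimates of Section 3 apply at $x$.

**Step 2: the unobserved noise.** On each cell $c$ of the block, $W$ is its linear interpolant plus a Brownian bridge $B_c$. These bridges are independent of each other and of the rest of $W$. After enlarging the probability space, write
$$B_c=\sqrt{1-\vartheta^2}\,B_c'+\vartheta B_c''$$
with independent bridges $B_c'$ and $B_c''$.

Let $\mathcal H$ be the set of cells whose interior contains an evaluation time of the method. It has at most $\eta M$ elements. For a deterministic set $H$, let $\mathcal K_H$ be generated by all the underlying independent variables except $\zeta$ and $(B_c'')_{c\notin H}$.

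The event $\{\mathcal H=H\}$ belongs to $\mathcal K_H$, and $A$ is $\mathcal K_H$-measurable on it. To verify this, run the method with the bridges $B_c$, $c\notin H$, replaced by zero. By induction, the two runs coincide until one of them enters the interior of such a cell, and then both do.

Let $\mathcal K$ be the $\sigma$-algebra which coincides with $\mathcal K_H$ on each event $\{\mathcal H=H\}$. Given $\mathcal K$, the variables $\zeta$ and $(B_c'')_{c\notin\mathcal H}$ keep their original joint law. The Malliavin derivative with respect to them is
$$\mathbf D=(\vartheta\Pi D,\ \partial_\zeta),$$
where $\Pi$ is formed with $H=\mathcal H$. This random choice of $H$ is permitted because the bounds of Section 3 hold for all $H$ simultaneously.

Furthermore, $g(A,Z^{(i)})=\tilde g(F)$ and $g(A,Z^{(i+1)})=\tilde g(G)$ for one $\mathcal K\otimes\mathcal B(\mathbb R^d)$-measurable function $\tilde g$.

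**Step 3: the hypotheses of Lemma 4.1.** One has $y=x-\sigma(x)u+E_0$ with $E_0\prec\beta^2$. Taylor's formula, Lemma 3.1(i) and (3.1) give
$$G-F=\{\sigma(\Phi(x))-\nabla\Phi(x)\sigma(x)\}u+E_1,$$
where $E_1$ and its first two derivatives are $\prec n^{-\gamma}+\beta^2\le2n^{-\gamma}$.

By (3.2), the scalar product of the main term with $\xi$ is $(f(s')-f(s))\cdot u$. This term does not depend on $\zeta$, so applying $\mathbf D$ to it produces a factor $\vartheta$. Consequently, for $j=1,2$,
$$|\xi\cdot(G-F)|\lesssim\beta\operatorname{osc}f+n^{-\gamma}|\xi|,\qquad|\mathbf D^j(\xi\cdot(G-F))|\lesssim(\vartheta\beta+n^{-\gamma})|\xi|.$$
Similarly, (3.2) and Lemma 3.4 give
$$\big|\mathbf D(\xi\cdot F)-(\vartheta\Pi f,\ \beta f(s'))\big|\lesssim\vartheta\beta|\xi|,$$
$$|\mathbf D^2(\xi\cdot F)|\lesssim\vartheta^2\big(\langle f\rangle+M^{-1}|\xi|\big)+\vartheta\beta|\xi|.$$
By Lemma 4.2, all four right-hand sides are $\lesssim n^{-a}Q$. In particular, w.o.p.,
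$$|\mathbf D(\xi\cdot F)|\ge Q/2\ge|\xi|/n.$$
The remaining bounds required in Lemma 4.1 follow from Lemma 3.1(i). Thus Lemma 4.1 applies with $\delta=a/2$, which gives the comparison required in Step 1. ∎

**Proof of Theorem 2.2.** From here on, $X$ and $X_n$ are again the original processes (2.1) and (2.2).

By the choice of $R$, the modified solution coincides with $X$ w.o.p., and $\max_i|\widehat X_i|\le R$ w.o.p. Apply Proposition 4.3 to the indicator of $\{\max_i|z_i|>R\}$. It shows that $\max_i|\widehat Y_i|\le R$ w.o.p. By Lemma 3.1(iii), the modified scheme then stays in the ball of radius $R+2$, and so coincides with $X_n$, w.o.p.

Since $|b_n|,|\sigma_n|\le n^{1/2}$, one has $\|X_n\|_\infty\prec n^{1/2}$. Hence events of negligible probability make negligible contributions to the $\mathcal L^p$ error.

Let $A$ be the output of a method with at most $n^{\rho-\varepsilon}$ evaluations, and let $e$ be its $\mathcal L^p$ error. Put $\Delta(z)=|z_N-A|$ for the terminal error, and $\Delta(z)=\max_i|z_i-A(s_i)|$ for the uniform error. Apply Proposition 4.3 to the function which equals $(\Delta(z)\wedge n)^p/n^p$ when $\max_i|z_i|\le R$, and equals one otherwise. The blur is $\prec n^{-\gamma+a}$, so
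$$\|\Delta(\widehat Y)\wedge n\|_p\le(1+o(1))\,e+O(n^{-\gamma+2a}).$$

W.o.p. one has $\|X-X_n\|_\infty\le n$, so the truncation at $n$ does not affect the triangle inequality through $A$. It follows that
$$\|X(1)-X_n(1)\|_p\le(2+o(1))\,e+O(n^{-\gamma+2a})$$
in the terminal case. In the uniform case the same bound holds for $\|\max_i|X(s_i)-X_n(s_i)|\,\|_p$.

On each block, compare $X_n$ with the exact solution started from $X_n(s_i)$, and compare the latter with $X$. By Lemma 3.1(ii) and (iii), w.o.p.,
$$\|X-X_n\|_\infty\le\tfrac65\max_i|X(s_i)-X_n(s_i)|+n^{-\gamma+a}.$$
All the estimates are uniform in the method. Taking the infimum over $A$ proves both assertions. ∎

## 5 Rate of Convergence

**Proof of Corollary 2.3.** Theorem 2.2 with the method $A=0$ gives the moment bound. The conditional expectations of $X$ given $X(0)$ and the values of $W$ on successive dyadic grids converge to $X$ in $\mathcal L^p(\Omega;C([0,1];\mathbb R^d))$. Hence $e_p^*(k)\to0$, and convergence of the scheme follows.

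The lower bound on $\alpha_E$ follows from Theorem 2.2 on letting $\varepsilon\downarrow0$. The upper bound holds because $X_n(1)$ is itself a method with $n$ evaluations.

Finally, suppose that a method uses at most $k$ evaluations on average. Stop it and return zero if it requests more than $k^2$. This happens with probability at most $1/k$, so by **A-2** the error increases by at most $Ck^{-1/(2p)}$. A positive order therefore remains positive. ∎

**Proof of Corollary 2.4.** Take $\Psi_0(x)=\Phi_0(x+v)$ and $\Psi_i=\Phi_i$ for $i\ge1$. By Lemma 3.1(i), these maps satisfy (3.1). The proof of Theorem 2.2 now applies with $X'$ in place of $X_n$. The assumed moment bound replaces $\|X_n\|_\infty\prec n^{1/2}$, and the estimate for $X_n^x-x$ in Lemma 3.1(iii) holds equally for $X^x-x$. ∎

The first example shows that Theorem 2.2 covers equations which admit no polynomial rate.

**Example 5.1.** Let $B$, $W^{ij}$ and $\widetilde W^{ij}$ be independent Wiener processes, where $i\ne j$ range over $\{1,2,3\}$. Put $\lambda=1+(X^0)^2$ and consider, with $X(0)=0$,
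$$dX^0=dB,\qquad dX^i=\lambda\sum_{j\ne i}\big(\cos X^j\,dW^{ij}+\sin X^j\,d\widetilde W^{ij}\big).$$
The diffusion matrix is $\operatorname{diag}(1,2\lambda^2,2\lambda^2,2\lambda^2)$. So the equation is uniformly elliptic and satisfies the assumptions of Corollary 2.4. We claim that, for large $k$,
$$e_1^*(k)\ge\exp(-C\sqrt{\log k}).$$

Shift $X^1(0)$ by $1/n$, and let $\Delta\in\mathbb R^3$ be the resulting difference. Its components are orthogonal martingales, whose quadratic variations have densities $4\lambda^2\sum_{j\ne i}\sin^2(\Delta^j/2)$. By Itô's formula, the drift of $\log|\Delta|^2$ is
$$\lambda^2\Big(2\sum_i(\Delta^i)^4/|\Delta|^4+O(|\Delta|^2)\Big).$$
This is at least $\lambda^2/2$ as long as $|\Delta|\le r_0$, for a fixed small $r_0\in(0,1)$. Optional stopping, conditionally on $B$, gives
$$\mathbb P(\|\Delta\|_\infty<r_0\mid B)\int_0^1\lambda^2dt\le4\log n.$$
Since $\int_0^1\lambda^2dt\ge(\int_0^1B\,dt)^4$, this integral exceeds $8\log n$ with probability at least $\exp(-C\sqrt{\log n})$. Hence $\mathbb E\|\Delta\|_\infty\ge\frac{r_0}2\exp(-C\sqrt{\log n})$, and Corollary 2.4 proves the claim.

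The second example uses the mechanism of [5] to show that **A-3** cannot be omitted.

**Example 5.2.** Let $m=1$, $X(0)=0$, $\sigma=(1,0,0,0)^T$ and
$$b(x)=\big(0,\ 1,\ 2x_2,\ x_1^4\sin x_4+x_2^2-x_3\big)^T.$$
Then $X(t)=(W(t),t,t^2,0)$. So **A-1** and **A-2** hold, and $e_p(1)=0$.

Denote the coordinates of the scheme by $x_1,\dots,x_4$, and let $r^4=20\log n$. Consider the event that $|x_1|\le2r$ on $[0,1]$ and $x_1\ge r$ on $[1/2,1]$. By the Cameron–Martin formula, its probability is at least $\exp(-C\sqrt{\log n})$.

On this event, for large $n$, the taming factor of the drift lies in $[1/2,1]$. Each step increases $x_2^2-x_3$ by an amount between $1/(4n^2)$ and $1/n^2$. The increments of $x_4$ are $O(n^{-1}\log n)$, and they are nonnegative while $0\le x_4\le2$. Hence $x_4\ge c/n$ at time $1/2$, and $x_4$ cannot fall below one after reaching it.

After time $1/2$, and while $x_4\le1$, each step multiplies $x_4$ by at least $1+5n^{-1}\log n$. Thus $x_4\ge1$ at time one. Consequently
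$$\|X(1)-X_n(1)\|_1\ge\exp(-C\sqrt{\log n}),$$
although a single evaluation of $W$ gives the exact solution.
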